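\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\lin}{span}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\st}{st}
\allowdisplaybreaks

\begin{document}
\title{Orthogonal spline systems on triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study orthonormal systems of continuous splines on nested triangulations. On an interval, such systems give expansions that converge almost everywhere and unconditionally in $L^p$, $1<p<\infty$, for every dense sequence of knots. We show that this theory breaks down in several variables. In every dimension $d\geq2$ and for every degree, unconditionality can fail in an explicit range of $p$. For instance, a Franklin system on the square can be a conditional basis of $L^3$. In all sufficiently large dimensions, there is a system that is unconditional in $L^p$ only for $p=2$ and for which the expansion of a typical continuous function diverges almost everywhere.
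\end{abstract}

\maketitle

\section{Introduction}
This article asks how far the analogy between orthogonal spline series and martingales reaches in several variables. We first recall the theory for martingales and for univariate splines.

Let $(\mathscr F_n)_{n\geq0}$ be a filtration, $P_n=\mathbb E(\cdot|\mathscr F_n)$ and $P_{-1}=0$. Then $P_nf$ converges almost surely for every integrable $f$. Moreover, for $1<p<\infty$, Burkholder's theorem \cite{Bu} gives
\begin{equation}\label{eq:unc}
\Big\|\sum_{n\leq M}\varepsilon_n(P_n-P_{n-1})f\Big\|_p\leq C_p\|f\|_p
\end{equation}
for all $f\in L^p$, all $M$ and all $\varepsilon_n\in\{-1,0,1\}$.

Now let $P_n$ be the orthogonal projectors onto an increasing sequence of spline spaces of fixed order on an interval. The following facts hold for \emph{every} dense sequence of knots.
\begin{enumerate}
\item The operators $P_n$ are uniformly bounded on $L^\infty$ (Ciesielski \cite{Ci} for linear splines, Shadrin \cite{Sh} in general).
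\item $P_nf\to f$ almost everywhere for $f\in L^1$ (Passenbrunner and Shadrin \cite{PS}).
\item Inequality \eqref{eq:unc} holds for $1<p<\infty$ (Gevorkyan and Kamont \cite{GK} for linear splines, that is, for general Franklin systems, and Passenbrunner \cite{P14} in general).
\end{enumerate}

In several variables, Passenbrunner \cite{P22} constructed orthonormal systems of tensor product splines. He proved almost everywhere convergence for arbitrary grids. Under regularity conditions on the grids, he also proved a weak type $(1,1)$ inequality that implies \eqref{eq:unc}. For discontinuous piecewise polynomials, \eqref{eq:unc} holds on very general partitions, with no product structure \cite{GKP}. A convergence theorem for abstract projectors with suitable kernel bounds is given in \cite{P26}.

The basic multivariate spline spaces without product structure consist of continuous piecewise polynomials on triangulations. Here, Kyriazis, Park and Petrushev \cite{KPP} showed that Franklin systems on polygons are unconditional bases in $L^p$, $1<p<\infty$, under conditions that keep the triangulations from deteriorating. Oswald \cite{Os} showed that item (1) is false for arbitrary triangulations. Bounds for single projectors under mesh conditions can be found in \cite{CT,DST}. These results do not decide whether \eqref{eq:unc} holds without geometric conditions, or whether the expansions of continuous functions converge almost everywhere. We answer both questions in the negative.

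Let $\Omega\subset\mathbb R^d$ be a convex polytope with non-empty interior, for instance a cube, and let $\mathscr T_0$ be a face-to-face triangulation of $\Omega$. To \emph{insert a knot} $x\in\Omega$ that is not yet a vertex means to replace each simplex $S\ni x$ by the simplices spanned by $x$ and those facets of $S$ that do not contain $x$. A sequence of knots $(x_n)_{n\geq1}$ thus produces nested triangulations $\mathscr T_n$. We call it \emph{admissible} if the largest diameter of a simplex of $\mathscr T_n$ tends to zero.

Fix a degree $r\geq1$. Let $V_n$ be the space of continuous functions that are polynomials of total degree at most $r$ on each simplex of $\mathscr T_n$, and let $P_n$ be the orthogonal projector of $L^2(\Omega)$ onto $V_n$. Choose an orthonormal system $(f_\ell)$ with $V_n=\lin\{f_\ell:\ell\leq\dim V_n\}$ for all $n$. The functions $P_nf$ are partial sums of the expansion of $f$, and \eqref{eq:unc} is necessary for $(f_\ell)$ to be an unconditional basis of $L^p$. For $r=1$, each knot contributes one function, and we call $(f_\ell)$ the \emph{general Franklin system} of the knots.

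We prove the following (Theorems~\ref{thm:A} and~\ref{thm:B}).
\begin{enumerate}[(A)]
\item For all $d\geq2$ and $r\geq1$ there is an admissible knot sequence for which \eqref{eq:unc} fails outside an explicit compact interval of exponents. For Franklin systems in the plane, it fails for all $p\leq3/2$ and all $p\geq3$.
\item There is an absolute constant $d_0$ such that, for $d\geq d_0+2r$, some admissible knot sequence violates \eqref{eq:unc} for \emph{every} $p\neq2$. For the same knots, $\sup_n|P_nf|=\infty$ almost everywhere for a residual set of $f\in C(\Omega)$.
\end{enumerate}

Two comments are in order. First, these failures do not come from unbounded projectors. In the plane, every general Franklin system with admissible knots is a Schauder basis of $L^p$ for all $1<p<\infty$, and in any dimension it is one for $p$ near $2$ (Proposition~\ref{prop:basis}).

Second, the nodal basis of $V_n$ is local and uniformly stable in $L^2$. So, for each single $n$, the influence of $f$ on $P_nf$ decays exponentially along the mesh. To obtain (B) in spite of this, we time the refinements so that an unknown becomes available exactly when its optimal value is zero, as when a switch is closed across a balanced Wheatstone bridge. Nesting such bridges moves all of the decrease of $\|f-P_nf\|_2^2$ to refinements arbitrarily many mesh layers away from $\supp f$. This was suggested by Larson's theorem \cite{La} that a similarity can change the type of a nest of subspaces, although we use no result on nests.

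The paper has the following structure. Section~\ref{sec:prelim} gathers facts on polynomials, splines and quadratic forms. In Section~\ref{sec:net} we construct triangulations that imitate prescribed networks of simplices. Section~\ref{sec:main} states the two main theorems and reduces them to properties of networks. Sections~\ref{sec:A} and~\ref{sec:B} contain their proofs.

\section{Preliminaries}\label{sec:prelim}
Throughout, $d\geq2$ and $|\cdot|$ denotes Lebesgue measure. Constants implicit in $\lesssim$, $\gtrsim$ and $\simeq$ depend only on $d$, $r$ and, where it occurs, $p$.

\subsection{Polynomials}
Let $S$ be a $d$-simplex with barycentric coordinates $\lambda_v$, indexed by its vertices. For non-negative integers $\gamma_v$, we have Dirichlet's formula
\begin{equation}\label{eq:dirichlet}
\frac1{|S|}\int_S\prod_v\lambda_v^{\gamma_v}=\frac{d!\,\prod_v\gamma_v!}{(d+\sum_v\gamma_v)!}.
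\end{equation}
The Remez inequality of Brudnyi and Ganzburg \cite{BG} implies (see \cite[Corollary~2.2]{P22}) that every polynomial $g$ of degree at most $r$ satisfies
\begin{equation}\label{eq:remez}
\big|\{x\in S:|g(x)|\geq(8d)^{-r}\|g\|_{L^\infty(S)}\}\big|\geq|S|/2.
\end{equation}

Put $D=\binom{d+r}{d}$ and $\sigma=(-1)^r$, and define
\[
Q_r(u)=(D+\sigma d)\sum_{i=0}^du_i^2-\sigma\Big(\sum_{i=0}^du_i\Big)^2,\qquad u\in\mathbb R^{d+1}.
\]
In particular, $Q_1(u)=\sum_iu_i^2+(\sum_iu_i)^2$.

\begin{lem}\label{lem:vertex}
There is $\gamma>0$, depending only on $d$ and $r$, with the following property. Among polynomials $g$ of degree at most $r$ with values $u_0,\ldots,u_d$ at the vertices $v_0,\ldots,v_d$ of $S$, the minimum of $\int_Sg^2$ is $\gamma|S|Q_r(u)$.
\end{lem}
\begin{proof}
Assume $|S|=1$, and let $K_i$ be the polynomial of degree at most $r$ that represents evaluation at $v_i$. The minimum equals $u^TK^{-1}u$, where $K=(K_i(v_j))_{i,j}$.

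The mean of $g$ over the section $\{\lambda_{v_i}=t\}$ is a polynomial in $t$ of degree at most $r$, with value $g(v_i)$ at $t=1$. The distribution of $\lambda_{v_i}$ has density $d(1-t)^{d-1}$. Hence $K_i=\rho(\lambda_{v_i})$, where $\rho$ represents evaluation at $1$ on univariate polynomials of degree at most $r$ for this density. Testing with multiples of $1-t$ shows that $\rho$ is orthogonal to all polynomials of degree less than $r$ for the weight $(1-t)^d$.

So $\rho$ is a multiple of the Jacobi polynomial $P_r^{(d,0)}(2t-1)$, whose values at $t=1$ and $t=0$ are $D$ and $\sigma$ \cite[Section~4.1]{Sz}. Let $J$ be the matrix of ones. Then $K$ is a positive multiple of $(D-\sigma)I+\sigma J$, and $K^{-1}$ is a positive multiple of $(D+\sigma d)I-\sigma J$.
\end{proof}

\subsection{Spline spaces}
If a knot $x$ is interior to a simplex $S$, only $S$ is subdivided. The piece in which $x$ replaces the vertex $v$ has volume $\lambda_v(x)|S|$. Inserting the barycenters of all faces of positive dimension, in order of decreasing dimension, gives the barycentric subdivision. Hence every finite knot sequence has finite continuations with arbitrarily small simplices.

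The \emph{Lagrange points} of a triangulation are the points whose barycentric coordinates are multiples of $1/r$. The \emph{carrier} of a Lagrange point $z$ is the smallest face containing it. It has at most $r$ vertices. Let $N_z$ be the spline that equals $1$ at $z$ and $0$ at the other Lagrange points. Then $|N_z|\lesssim1$, and $N_z$ vanishes on every face that does not contain $z$.

Let $\st(z)$ be the union of the simplices containing $z$. Since all simplices are affinely equivalent,
\[
\Big\|\sum_zc_zN_z\Big\|_2^2\simeq\sum_zc_z^2\,|\st(z)|
\]
on every triangulation. Let $P$ be the orthogonal projector onto the spline space. Expanding $Ph$ in the identity $\|Ph\|_2^2=\langle h,Ph\rangle$ and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:stab}
\|Ph\|_2^2\lesssim\sum_z\frac{\langle h,N_z\rangle^2}{|\st(z)|},\qquad h\in L^2(\Omega).
\end{equation}

The next proposition only serves to put our results in context, and we claim no novelty for it. It follows by interpolation from Wathen's eigenvalue bounds \cite{Wa}.

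\begin{prop}\label{prop:basis}
Let $r=1$. The norm of $P$ on $L^p$ is bounded independently of the triangulation if $d=2$ and $1<p<\infty$, or if $d\geq3$ and $p$ lies in a neighbourhood of $2$ depending only on $d$. For these $p$, every general Franklin system with admissible knots is a Schauder basis of $L^p(\Omega)$.
\end{prop}
\begin{proof}
By duality, we may assume $p\geq2$. Give the vertex $v$ the mass $m_v=\int N_v$. The maps $Ef=(\langle f,N_v\rangle/m_v)_v$ and $E^*u=\sum_vu_vN_v$ are contractions between $L^p$ and $\ell^p(m)$. We have $P=E^*G^{-1}E$ with $G=EE^*$.

By \eqref{eq:dirichlet}, the self-adjoint operator $G$ on $\ell^2(m)$ has its spectrum in $[1/(d+2),1]$. Its matrix is non-negative, with row sums $1$ and diagonal entries $2/(d+2)$. The Riesz--Thorin theorem gives
\[
\|I-G\|_{\ell^p(m)\to\ell^p(m)}\leq\Big(\frac{d+1}{d+2}\Big)^{2/p}\Big(\frac{2d}{d+2}\Big)^{1-2/p}.
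\]
This is less than $1$ in the stated cases, so the Neumann series bounds $G^{-1}$. The last assertion follows because $\bigcup_nV_n$ is dense in $L^p$.
\end{proof}

\subsection{Quadratic forms}
For $\alpha\in\mathbb Z^4\setminus\{0\}$, define
\[
R_\alpha(u)=\Big(\sum_{i=1}^4\alpha_iu_i\Big)^2+\sum_{i=1}^4|\alpha_i|u_i^2,\qquad u\in\mathbb R^4.
\]

\begin{lem}\label{lem:cone}
Let $\mathscr K$ be a compact set of positive definite quadratic forms on $\mathbb R^4$. There is an integer $j$ such that each form in $\mathscr K$ is a non-negative linear combination of the forms $R_\alpha$ with $\max_i|\alpha_i|\leq j$.
\end{lem}
\begin{proof}
Let $\mathscr C_j$ be the cone of these combinations and $\mathscr C=\bigcup_j\mathscr C_j$. As $m\to\infty$, the forms $m^{-2}R_{m\alpha}$ tend to $(\sum_i\alpha_iu_i)^2$. Thus the closure of $\mathscr C$ contains all positive semidefinite forms.

The convex set $\mathscr C$ has the same interior as its closure. So each positive definite form is interior to the convex hull of finitely many points of $\mathscr C$, and hence interior to some $\mathscr C_j$. Compactness gives one $j$ for all of $\mathscr K$.
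\end{proof}

\section{Networks of simplices}\label{sec:net}
We introduce finite models in which simplices of arbitrary masses are glued in a tree-like pattern. We then reproduce their orthogonal projectors by inserting knots.

\begin{defin}\label{def:net}
A \emph{network} consists of the following data.
\begin{enumerate}
\item A finite list $B_1,B_2,\ldots$ of sets with $d+1$ elements each. Their elements are the \emph{nodes}. For $i\geq2$, the set $B_i\cap(B_1\cup\cdots\cup B_{i-1})$ has at most $d-1$ elements and is contained in one of $B_1,\ldots,B_{i-1}$.

\item Weights $w_i\geq0$. The sets of positive weight are the \emph{cells}, and the others are \emph{auxiliary}. We regard each cell as a $d$-simplex and glue the cells along the faces spanned by shared nodes. The resulting space $X$ carries the measure $\mu$ that is uniform on each cell and gives it its weight.

\item States $t=0,\ldots,L$. In each state, every node is \emph{fixed} or \emph{free}, and every cell is \emph{present} or \emph{removed}. Free nodes stay free, and removed cells stay removed. Fixed nodes are allowed only if $r\leq d-1$.

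\item A bounded measurable function $\varphi\neq0$ on $X$, the \emph{source}, supported on cells that are never removed.
\end{enumerate}
\end{defin}

Consider the continuous functions on the union of the cells present in state $t$ that are polynomials of degree at most $r$ on each of these cells and vanish on every face whose vertices are all fixed. Extended by zero, they form a subspace $H_t$ of $L^2(\mu)$. Let $U_t$ be the orthogonal projection of $\varphi$ onto $H_t$.

\begin{prop}\label{prop:real}
For every network there are $C,\eta_0>0$ with the following property. Let a finite knot sequence be given, let $T$ be a simplex of its last triangulation, and let $0<\eta<\eta_0$. Then we can append finitely many knots interior to $T$ and find
\begin{itemize}
\item an embedding of $X$ in $T$, affine on each cell, under which Lebesgue measure corresponds to $\eta|T|\mu$, and
\item indices $n_0\leq\cdots\leq n_L$ of the extended sequence,
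\end{itemize}
such that, with $\varphi$ and $U_t$ extended by zero to $\Omega$,
\begin{equation}\label{eq:real}
\|P_{n_t}\varphi-U_t\|_{L^2(\Omega)}^2\leq C\eta^2|T|,\qquad0\leq t\leq L.
\end{equation}
\end{prop}
\begin{proof}
Let $\nu$ be the number of nodes. Below, $c$ and $C$ are positive constants that depend only on the network, $d$ and $r$.

\textsc{Step 1: Placing the nodes.}
Call a simplex of the current triangulation of $T$ \emph{ordinary} if it has not been declared a cell. In this step, each knot is inserted in the interior of an ordinary simplex, and at most one of the resulting pieces is declared a cell. This preserves the following property:
\begin{itemize}
\item[($*$)] Every set of at most $d-1$ vertices that spans a face in $T$, now or at an earlier moment, spans a face of an ordinary simplex.
\end{itemize}
Indeed, suppose $x$ is inserted in $S$. A set of at most $d-1$ points taken from $x$ and the vertices of $S$ omits at least two vertices of $S$. It therefore lies in at least two pieces, and one of them is ordinary.

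We treat $B_1,B_2,\ldots$ in turn. The nodes of $B_i$ that have already been placed belong to one earlier set of the list. By ($*$), they are vertices of an ordinary simplex. Replace the other vertices of this simplex one after another: each time, insert an interior knot and pass to the piece in which it replaces the vertex in question. The new knots are the remaining nodes of $B_i$, and the last piece has vertex set $B_i$.

All these knots are barycenters, with one exception. If $w_i>0$, we choose the coordinate of the last knot at the replaced vertex so that the last piece has volume $\eta w_i|T|$, and we take its other $d$ coordinates equal. This piece is declared a cell. For small $\eta_0$, the exceptional coordinate is at most $1/(d+1)$. Hence all ordinary simplices have volume at least $(d+1)^{-\nu}|T|$.

The cells are simplices of one triangulation, so they meet exactly in the faces spanned by shared nodes. This gives the embedding of $X$.

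\textsc{Step 2: Passing through the states.}
For $t=0,\ldots,L$ in turn, go through the nodes $v$ that are free in state $t$. In every simplex at $v$ other than the cells present in state $t$, insert the knot with coordinate $1-\eta^2$ at $v$ and $\eta^2/d$ at the other vertices. The pieces that still contain $v$ make up the fraction $\eta^2$ of that simplex. The remaining piece contains all its other vertices.

Let $n_t$ be the index reached after all these nodes have been treated. Then $\mathscr T_{n_t}$ has the following properties.
\begin{enumerate}[(a)]
\item Every present cell is one of its simplices.
\item Its other simplices with a free node as a vertex have total volume at most $\nu\eta^2|T|$.
\item Every face of a cell that has at most $d-1$ vertices, all fixed, lies in a simplex of volume at least $c|T|$.
\end{enumerate}
For (c), start from the ordinary simplex given by ($*$) and always pass to the large piece. This happens at most $\nu(L+1)$ times.

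\textsc{Step 3: The estimate.}
Fix $t$, write $P=P_{n_t}$, and use the Lagrange points of $\mathscr T_{n_t}$. Put $g=\sum_zU_t(z)N_z$, where $z$ runs over the Lagrange points in present cells. Then $g=U_t$ on the present cells, and $|g|\leq C$. If $U_t(z)\neq0$, the carrier of $z$ has a free vertex. Outside the present cells, $g$ is thus supported on the simplices in (b). Since $g\in V_{n_t}$,
\[
\|PU_t-U_t\|_2^2\leq\|g-U_t\|_2^2\leq C\eta^2|T|.
\]

Next let $h=\varphi-U_t$, which is supported on the present cells. If $z$ lies in no present cell, then $\langle h,N_z\rangle=0$. The same holds if the carrier of $z$ has a free vertex, because the restriction of $N_z$ to the present cells then belongs to $H_t$.

At most $C$ points $z$ remain. The carrier of each has at most $r\leq d-1$ vertices, all fixed. So $|\st(z)|\geq c|T|$ by (c), while $|\langle h,N_z\rangle|\leq C\eta|T|$. By \eqref{eq:stab}, $\|Ph\|_2^2\leq C\eta^2|T|$. The two estimates give \eqref{eq:real}.
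\end{proof}

\section{Divergence of orthogonal spline series}\label{sec:main}
Recall that $D=\binom{d+r}{d}$ and $\sigma=(-1)^r$, and put
\[
a=Q_r(1,0,\ldots,0)=D+\sigma(d-1).
\]
Since $a\geq2$ and $D>d$, the equation
\begin{equation}\label{eq:pstar}
(p-1)D^{p-1}=d/a
\end{equation}
has a unique solution $p_*\in(1,2)$. Let $p_*'$ be the conjugate exponent. In both theorems, $\Omega$ and $\mathscr T_0$ are arbitrary.

\begin{thm}\label{thm:A}
Let $d\geq2$ and $r\geq1$. There is an admissible knot sequence for which \eqref{eq:unc} fails for every $p\in(1,p_*)\cup(p_*',\infty)$.
\end{thm}

\begin{thm}\label{thm:B}
There is an absolute constant $d_0$ such that, for all $r\geq1$ and $d\geq d_0+2r$, some admissible knot sequence has both of the following properties.
\begin{enumerate}[(i)]
\item Inequality \eqref{eq:unc} fails for every $p\in(1,\infty)$ with $p\neq2$.
\item For all $f$ in a dense $G_\delta$ subset of $C(\Omega)$,
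\[
\sup_n|P_nf(x)|=\infty\qquad\text{for almost every }x\in\Omega.
\]
\end{enumerate}
\end{thm}

\begin{remark}
Here are some consequences and limitations of these theorems.
\begin{enumerate}
\item For $d=2$ and $r=1$, equation \eqref{eq:pstar} reads $(p-1)3^{p-1}=1$. Thus $p_*=1.547\ldots$ and $p_*'=2.825\ldots$. By Proposition~\ref{prop:basis}, the Franklin system of Theorem~\ref{thm:A} is a conditional Schauder basis of $L^p$ for $p\in(1,p_*)\cup(p_*',\infty)$.
\item By (ii), the weak type maximal inequality of \cite{P22} has no analogue for arbitrary triangulations in these dimensions. This remains so if all signs are equal and $\|f\|_1$ is replaced by $\|f\|_\infty$.
\item We do not estimate $d_0$, and our proof would give a large value. We also do not know the optimal exponent in small dimensions. In particular, we leave open whether all planar Franklin systems are unconditional for $p$ near $2$.
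\end{enumerate}
\end{remark}

\subsection{Reduction to networks}
For a network, define
\[
\mathscr S=\Big(\sum_{t=1}^L|U_t-U_{t-1}|^2\Big)^{1/2},\qquad\mathscr M=\max_{0\leq t\leq L}|U_t|.
\]
For given $d$ and $r$, we consider two conditions.
\begin{itemize}
\item[$(\mathrm S_p)$] The ratio $\|\mathscr S\|_{L^p(\mu)}/\|\varphi\|_{L^p(\mu)}$ is unbounded over all networks.
\item[$(\mathrm M)$] For all $\Lambda,A>0$ there is a network with $|\varphi|\leq1$ and $\mu\{\mathscr M>\Lambda\}>A\,\mu(\supp\varphi)$.
\end{itemize}
The passage from these conditions to the theorems uses Proposition~\ref{prop:real} together with randomization and category arguments that are standard for orthogonal series (see \cite{KS}).

\begin{lem}\label{lem:S}
Assume $(\mathrm S_p)$ and let $M>0$. Every finite knot sequence has a finite continuation for which some operator $\sum_n\varepsilon_n(P_n-P_{n-1})$, with $\varepsilon_n\in\{-1,0,1\}$, has norm larger than $M$ on $L^p(\Omega)$.
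\end{lem}
\begin{proof}
Choose a network with $\|\mathscr S\|_{L^p(\mu)}>A\|\varphi\|_{L^p(\mu)}$ and apply Proposition~\ref{prop:real} in any simplex. Regarded as functions on $X$, the projections satisfy $\|P_{n_t}\varphi-U_t\|_{L^2(\mu)}^2\leq C\eta$. They therefore converge to $U_t$ almost everywhere along a sequence $\eta\to0$. By Fatou's lemma, some $\eta$ gives
\[
\Big\|\Big(\sum_t|(P_{n_t}-P_{n_{t-1}})\varphi|^2\Big)^{1/2}\Big\|_{L^p(\Omega)}>A\|\varphi\|_{L^p(\Omega)}.
\]
By Khintchine's inequality, there are signs with $\|\sum_t\pm(P_{n_t}-P_{n_{t-1}})\varphi\|_p\gtrsim A\|\varphi\|_p$. It remains to take $A$ large.
\end{proof}

\begin{lem}\label{lem:M}
Assume $(\mathrm M)$ and let $M\geq1$. Every finite knot sequence has a finite continuation $x_1,\ldots,x_n$ such that
\[
\big|\{\max_{m\leq n}|P_m\psi|\leq M\}\big|\leq|\Omega|/M
\]
for some $\psi\in C(\Omega)$ with $\|\psi\|_\infty\leq1$.
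\end{lem}
\begin{proof}
By scaling, assume $|\Omega|=1$. Put $\delta=1/(3M)$ and $\Lambda=(M+1)/\delta$. Choose a network with $|\varphi|\leq1$ and
\[
b:=\mu\{\mathscr M>\Lambda+1\}>2\mu(\supp\varphi)/\delta.
\]
With the constants of Proposition~\ref{prop:real}, fix $\eta<\eta_0$ such that $(L+1)C\eta<b/2$. Whenever we apply that proposition in a simplex $T$, we denote the embedded source by $\varphi_T$. By \eqref{eq:real} and Chebyshev's inequality, there is a compact set $E_T\subset T$ with
\begin{equation}\label{eq:ET}
\max_t|P_{n_t}\varphi_T|>\Lambda\ \text{ on }E_T,\qquad|E_T|\geq\tfrac12\eta b|T|.
\end{equation}
In particular, $|\supp\varphi_T|\leq\delta|E_T|$.

We proceed in rounds. Let $Z$ be the complement in $\Omega$ of all sets $E_T$ and $\supp\varphi_T$ constructed so far. It is relatively open. Refine the triangulation until the simplices contained in $Z$ cover at least half of $Z$, and apply the proposition to these simplices one after another. Each round multiplies $|Z|$ by at most $1-\eta b/4$. We stop when $|Z|<\delta$, say after the knot $x_n$.

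Up to null sets, the sets $E_T$ are pairwise disjoint, and so are the supports of the functions $\varphi_T$. These supports have total measure at most $\delta$. Hence $|\bigcup_TE_T|\geq1-2\delta$.

Let $\psi_0=\sum_T\zeta_T\varphi_T$, where the $\zeta_T$ are independent and uniformly distributed on $[-1,1]$. Then $|\psi_0|\leq1$. For $x\in E_T$, choose $m\leq n$ with $|P_m\varphi_T(x)|>\Lambda$. Conditioning on all coefficients except $\zeta_T$ shows that $|P_m\psi_0(x)|\leq M+1$ has probability at most $\delta$. By Fubini's theorem, some choice of coefficients gives
\[
\big|\{\max_{m\leq n}|P_m\psi_0|\leq M+1\}\big|\leq3\delta.
\]
The operators $P_0,\ldots,P_n$ are bounded from $L^1$ to $L^\infty$. So any continuous $\psi$ with $|\psi|\leq1$ that is close enough to $\psi_0$ in $L^1$ has the required property.
\end{proof}

\begin{cor}\label{cor:red}
If $(\mathrm S_p)$ holds for all $p\in(1,p_*)$, the conclusion of Theorem~\ref{thm:A} holds. If $(\mathrm M)$ holds and $(\mathrm S_p)$ holds for all $p\in(2,\infty)$, the conclusion of Theorem~\ref{thm:B} holds.
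\end{cor}
\begin{proof}
Enumerate the following tasks, for integers $M\geq1$ and rational $p$ in the given range: apply Lemma~\ref{lem:S}; make all diameters smaller than $1/M$; and, in the second case, apply Lemma~\ref{lem:M}. Each task is achieved by a finite continuation and remains achieved afterwards. Performing them in turn gives an admissible sequence.

The set of exponents for which \eqref{eq:unc} holds contains $2$. It is an interval by interpolation, and it is invariant under $p\mapsto p'$ by duality. This proves the assertions on \eqref{eq:unc}.

For (ii), let $F_m$ be the set of $f\in C(\Omega)$ such that $\sup_n|P_nf|\leq m$ on a set of measure at least $|\Omega|/m$. It is closed: for a uniformly convergent sequence in $F_m$, take the upper limit of the corresponding sets.

Suppose $F_m$ has an interior point. Since $\bigcup_nV_n$ is dense in $C(\Omega)$, there are $g\in\bigcup_nV_n$ and $\rho>0$ with $g+\rho\psi\in F_m$ whenever $\psi\in C(\Omega)$ and $\|\psi\|_\infty\leq1$. As $P_ng=g$ for large $n$, the number $B=\sup_n\|P_ng\|_\infty$ is finite. Thus every such $\psi$ satisfies $\sup_n|P_n\psi|\leq(m+B)/\rho$ on a set of measure at least $|\Omega|/m$. This contradicts the conclusion of Lemma~\ref{lem:M} for large $M$. By Baire's theorem, the complement of $\bigcup_mF_m$ is the required set.
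\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}
Fix $1<p<p_*$. We have to verify $(\mathrm S_p)$. By \eqref{eq:pstar},
\[
\frac da\int_0^\infty\frac{\mathrm ds}{(D+s)^p}=\frac{d}{a(p-1)D^{p-1}}>1.
\]
Hence there are $h>0$ and a positive integer $m$ such that
\[
\Theta:=\frac{dh}a\sum_{l=1}^m(D+lh)^{-p}>1.
\]

\subsection{The network}
Let $k\geq1$. All nodes are free in all states. Start with a cell $e_*$ of weight $1$, and let $\varphi$ be its characteristic function.

Every further cell is attached to an earlier cell at one node, its \emph{input}. Its other $d$ nodes, the \emph{outputs}, are new. Attach one cell of weight $1$, with the empty label, at a node $v_*$ of $e_*$. If a cell has weight $w$ and label $\ell=(l_1,\ldots,l_i)$ with $i<k$, attach $m$ cells of weight $hw/a$ at each of its outputs. Give them the labels $(\ell,1),\ldots,(\ell,m)$. Each label of length $i$ is thus carried by $d^i$ cells of weight $(h/a)^i$. Condition (1) of Definition~\ref{def:net} holds because $d\geq2$.

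To \emph{clear} a label $\ell$, first clear $(\ell,m),(\ell,m-1),\ldots,(\ell,1)$ in this order, if these labels exist. Then remove all cells with label $\ell$ in one step. The states are those that occur while the empty label is cleared.

\subsection{The square function}
By Lemma~\ref{lem:vertex}, the values $u_v$ of $U_t$ at the nodes of present cells minimize
\[
Q_r\big(u|_{e_*}-(1,\ldots,1)\big)+\sum_{e\neq e_*\text{ present}}w_eQ_r(u|_e),
\]
where $w_e$ is the weight of $e$. For a node $v$, consider the terms belonging to the cells attached at $v$ and to their descendants. Minimizing these terms with $u_v$ prescribed gives $s_vu_v^2$ for some $s_v\geq0$. Setting the other variables equal to zero shows that
\begin{equation}\label{eq:load}
s_v\leq a\cdot(\text{total weight of the present cells attached at }v).
\end{equation}

After the other nodes of $e_*$ are eliminated, the first term becomes $a'(u_{v_*}-1)^2$, where $a'>0$ depends only on $d$ and $r$. Since $s_{v_*}\leq a$, we have $u_{v_*}\geq a'/(a'+a)$ in every state.

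Fix a cell $e$ with label $(l_1,\ldots,l_k)$, and consider the state just before it is removed. For $1\leq i\leq k$, let its ancestor with label $(l_1,\ldots,l_{i-1})$ have weight $w$, input value $u_0$ and output values $u_1,\ldots,u_d$. Exactly $l_i$ present cells are attached at each output of this ancestor, and the $d$ attached structures are identical. So the output values minimize
\[
wQ_r(u_0,u_1,\ldots,u_d)+s(u_1^2+\cdots+u_d^2),
\]
where $0\leq s\leq l_ihw$ by \eqref{eq:load}. The minimizer is unique, so $u_1=\cdots=u_d$. Differentiation gives $(wD+s)u_1=\sigma wu_0$, and therefore $|u_1|\geq|u_0|/(D+l_ih)$.

Multiplying these estimates, we see that $|U_t|\gtrsim\prod_{i=1}^k(D+l_ih)^{-1}$ at the input of $e$. In the next state, the projection vanishes on $e$. By \eqref{eq:remez}, the same lower bound holds for $\mathscr S$ on half of $e$. Summing over all these cells,
\[
\|\mathscr S\|_{L^p(\mu)}^p\gtrsim\sum_{l_1,\ldots,l_k=1}^md^k\Big(\frac ha\Big)^k\prod_{i=1}^k(D+l_ih)^{-p}=\Theta^k.
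\]
Since $\|\varphi\|_{L^p(\mu)}=1$ and $k$ is arbitrary, $(\mathrm S_p)$ holds. Theorem~\ref{thm:A} now follows from Corollary~\ref{cor:red}.\qed

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}
We first analyze a quadratic minimization problem on a binary tree. We then rescale it and realize it by a network in a dimension that does not depend on the depth of the tree.

\subsection{Nested bridges}
Fix $k\geq1$. Let $\omega$ run through the words in the letters $1,2$ of length $|\omega|\leq k$. We have a real variable $y_\omega$ for each word, and a second variable $z_\omega$ if $|\omega|<k$. Put $c=22/91$ and
\begin{align*}
\xi_\emptyset&=1,&\xi_{\omega1}&=y_\omega+z_\omega,&\xi_{\omega2}&=y_\omega-z_\omega,\\
W_\emptyset&=1,&W_{\omega1}&=3cW_\omega,&W_{\omega2}&=cW_\omega.
\end{align*}
Define recursively
\[
\mathcal E_\omega=
\begin{cases}
W_\omega\big(\xi_\omega^2+2(\xi_\omega-y_\omega)^2\big),&|\omega|=k,\\[2pt]
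cW_\omega\big(273(\xi_\omega-y_\omega)^2+y_\omega^2+z_\omega^2\big)+\mathcal E_{\omega1}+\mathcal E_{\omega2},&|\omega|<k.
\end{cases}
\]
Then $\mathcal E=\mathcal E_\emptyset$ is a strictly convex quadratic polynomial. The variables whose index begins with $\omega$ are said to \emph{belong to} $\omega$. They occur only in $\mathcal E_\omega$, and $\mathcal E_\omega$ depends on the other variables only through $\xi_\omega$.

Initially, the variables $y_\omega$ with $|\omega|<k$ are free, and all others are fixed at $0$. For $|\omega|=k$, \emph{phase} $\omega$ is the single step that frees $y_\omega$. For $|\omega|<k$, phase $\omega$ consists of phase $\omega1$, then the step that frees $z_\omega$, and then phase $\omega2$. We run phase $\emptyset$. In each state, the free variables take the values that minimize $\mathcal E$. Let $b_\omega$ be the value of $\xi_\omega$ at the beginning of phase $\omega$.

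\begin{lem}\label{lem:bridge}
The numbers $b_\omega$ are positive and have the following properties.
\begin{enumerate}[(i)]
\item If $|\omega|<k$, then $b_{\omega1},b_{\omega2}\in[b_\omega/2,3b_\omega]$, and $y_\omega\geq b_\omega/2$ at the beginning of phase $\omega$.
\item If $|\omega|=k$, then phase $\omega$ changes $y_\omega$ from $0$ to a value of at least $b_\omega$.
\item For every $0\leq i\leq k$, we have $\sum_{|\omega|=i}W_\omega b_\omega^2\geq1/3$.
\end{enumerate}
\end{lem}
\begin{proof}
\textsc{Step 1: The bridges are balanced.}
For prescribed $\xi_\omega$, the minimum of $\mathcal E_\omega$ over the free variables belonging to $\omega$ has the form $s_\omega W_\omega\xi_\omega^2$. The number $s_\omega$ never increases, and it changes only during phase $\omega$. We claim that it equals $3$ before this phase and $1$ after it.

This is clear for $|\omega|=k$. Let $|\omega|<k$, and assume the claim for $\omega1$ and $\omega2$. After the variables belonging to these two words are eliminated, $\mathcal E_\omega$ becomes
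\[
cW_\omega\big(273(\xi_\omega-y_\omega)^2+G(y_\omega,z_\omega)\big),
\]
where
\[
G(y,z)=y^2+z^2+3s_{\omega1}(y+z)^2+s_{\omega2}(y-z)^2.
\]
At the beginning of phase $\omega$, we have $z_\omega=0$ and $G(y,0)=13y^2$. At its end, $z_\omega$ is free and $G(y,z)=5y^2+4yz+5z^2$, whose minimum in $z$ is $\frac{21}5y^2$. Minimizing in $y$, we obtain for $s_\omega$ the values
\[
\frac{22}{91}\Big(\frac1{273}+\frac1{13}\Big)^{-1}=3,\qquad\frac{22}{91}\Big(\frac1{273}+\frac5{21}\Big)^{-1}=1.
\]
This proves the claim.

When $z_\omega$ is freed, we have $s_{\omega1}=1$ and $s_{\omega2}=3$, so that
\[
G(y,z)=7y^2+7z^2.
\]
There is no mixed term. Hence \emph{freeing $z_\omega$ changes neither the minimizer nor the minimum of $\mathcal E$}. We also record that
\begin{equation}\label{eq:ratios}
\begin{aligned}
y_\omega&=\tfrac{273}{286}\,\xi_\omega,\quad z_\omega=0&&\text{at the beginning of phase }\omega1,\\
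y_\omega&=\tfrac{273}{280}\,\xi_\omega,\quad z_\omega=0&&\text{at the beginning of phase }\omega2.
\end{aligned}
\end{equation}

\textsc{Step 2: The values during a phase.}
Let $\omega\neq\emptyset$. Minimize $\mathcal E-\mathcal E_\omega$ over its free variables subject to $\xi_\omega=\xi$. Every real $\xi$ is attainable, because the $y$-variable of the parent word is free. The minimum is a polynomial $A\xi^2-2B\xi+C$ with $A\geq0$, and this polynomial does not change during phase $\omega$. During that phase, therefore,
\begin{equation}\label{eq:outside}
\xi_\omega=\frac B{A+s_\omega W_\omega},\qquad\min\mathcal E=C-\frac{B^2}{A+s_\omega W_\omega}.
\end{equation}
Since $s_\omega$ decreases from $3$ to $1$, the value of $\xi_\omega$ stays between $b_\omega$ and $3b_\omega$. This is also true for $\omega=\emptyset$, where $\xi_\emptyset=b_\emptyset=1$.

Together with \eqref{eq:ratios}, this gives positivity and (i) by induction on $|\omega|$. It also gives (ii), because for $|\omega|=k$ we have $y_\omega=\xi_\omega$ once $y_\omega$ is free.

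\textsc{Step 3: No energy is lost.}
Let $\Delta_\omega$ be the decrease of $\min\mathcal E$ during phase $\omega$. By Step~1,
\[
\Delta_\emptyset=2,\qquad\Delta_\omega=\Delta_{\omega1}+\Delta_{\omega2}\quad(|\omega|<k).
\]
Thus $\sum_{|\omega|=i}\Delta_\omega=2$ for all $i\leq k$. For $\omega\neq\emptyset$, formula \eqref{eq:outside} gives
\[
\Delta_\omega=\frac{B^2}{A+W_\omega}-\frac{B^2}{A+3W_\omega}=2W_\omega b_\omega^2\,\frac{A+3W_\omega}{A+W_\omega}\leq6W_\omega b_\omega^2.
\]
This proves (iii) for $i\geq1$. The case $i=0$ is trivial.
\end{proof}

\subsection{Rescaling}
Put
\[
\theta_\omega=\frac{\sqrt{|\omega|+1}}{b_\omega},\qquad Y_\omega=\theta_\omega y_\omega,\qquad Z_\omega=\theta_\omega z_\omega,\qquad m_\omega=\frac{W_\omega}{\theta_\omega^2}.
\]
Then $\theta_\emptyset=1$. By Lemma~\ref{lem:bridge}, the ratios $\theta_\omega/\theta_{\omega1}$ and $\theta_\omega/\theta_{\omega2}$ lie in $[1/3,3]$, and
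\begin{equation}\label{eq:mass}
\sum_{|\omega|=i}m_\omega\geq\frac1{3(i+1)},\qquad0\leq i\leq k.
\end{equation}

Note that $273c=66$, and consider the following positive definite forms in $(y,z,y_1,y_2)$:
\begin{align*}
q'&=c\big(y^2+z^2+198(y+z-y_1)^2+66(y-z-y_2)^2\big),\\
q''&=c\big(y^2+z^2+3(y+z)^2+(y-z)^2\\
&\qquad+6(y+z-y_1)^2+2(y-z-y_2)^2\big).
\end{align*}
Let $\mathscr K$ be the set of all forms $q(y,z,\tau_1y_1,\tau_2y_2)$ with $q\in\{q',q''\}$ and $\tau_1,\tau_2\in[1/3,3]$. This is a compact set of positive definite forms that does not depend on $k$, $d$ or $r$.

Group the term $cW_\omega(y_\omega^2+z_\omega^2)$ with the terms containing $\xi_{\omega1}$ or $\xi_{\omega2}$. The sum is $W_\omega q'$ if $|\omega|<k-1$ and $W_\omega q''$ if $|\omega|=k-1$, evaluated at $(y_\omega,z_\omega,y_{\omega1},y_{\omega2})$. Hence
\begin{equation}\label{eq:blocks}
\mathcal E=66(1-Y_\emptyset)^2+\sum_{|\omega|<k}m_\omega q_\omega(Y_\omega,Z_\omega,Y_{\omega1},Y_{\omega2})
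\end{equation}
with $q_\omega\in\mathscr K$. Let $j$ be the integer that Lemma~\ref{lem:cone} assigns to $\mathscr K$, and write
\begin{equation}\label{eq:decomp}
m_\omega q_\omega=\sum_{\max_i|\alpha_i|\leq j}c_{\omega,\alpha}R_\alpha,\qquad c_{\omega,\alpha}\geq0.
\end{equation}
We set $d_0=8j$ and assume from now on that $d\geq d_0+2r$.

\subsection{The network}
Represent each variable $Y_\omega$ and $Z_\omega$ by a \emph{cluster} of $2j$ nodes, divided into a positive and a negative half of $j$ nodes each. The states are those of phase $\emptyset$, and the nodes of a cluster are free exactly when its variable is free. All other nodes are always fixed, and no cell is ever removed.

The other nodes include $2(r-1)$ \emph{common nodes} $v_i',v_i''$, $1\leq i<r$. To \emph{complete} a set of cluster nodes means to add all common nodes, and then enough new nodes to reach $d+1$ elements. We form the following list.
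\begin{enumerate}
\item For each word with $|\omega|<k$, in order of increasing length, complete the union of the clusters of $Y_\omega,Z_\omega,Y_{\omega1},Y_{\omega2}$. These sets are auxiliary.

\item For each pair $(\omega,\alpha)$ with $c_{\omega,\alpha}>0$, form all sets that consist of $|\alpha_i|$ nodes from the $i$th of these four clusters, $1\leq i\leq4$, taken from the half with the sign of $\alpha_i$. Do the same for $-\alpha$. Complete all these sets, and give them equal weights with sum $c_{\omega,\alpha}$. We call them \emph{$\omega$-cells}.

\item For each node $v$ in the cluster of $Y_\emptyset$, complete $\{v\}$ to a \emph{source cell} of weight $33/(2j)$.
\end{enumerate}
Each set after the first meets its predecessors in at most $4j+2(r-1)\leq d-1$ nodes, and these lie in one earlier auxiliary set. Also $r\leq d-1$. So the conditions of Definition~\ref{def:net} are met.

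Let $\lambda_v$ be the function on $X$ that is affine on each cell, equals $1$ at $v$ and vanishes at the other nodes. Put
\[
\pi=\prod_{1\leq i<r}(\lambda_{v_i'}-\lambda_{v_i''}),
\]
so that $\pi=1$ if $r=1$. On the source cell of $v$, let $\varphi=\pm2\pi/(d+2r)$, with the sign of the half containing $v$. Elsewhere let $\varphi=0$. Then
\begin{equation}\label{eq:source}
|\varphi|\leq1,\qquad\mu(\supp\varphi)=33.
\end{equation}

\begin{lem}\label{lem:ident}
In every state, $U_t=\pi\sum_vu_v\lambda_v$, where the sum runs over the cluster nodes. On the positive half of a cluster, $u_v$ is the value of its variable at the minimizer of $\mathcal E$. On the negative half, $u_v$ is the opposite value.
\end{lem}
\begin{proof}
Interchanging $v_i'$ and $v_i''$ maps each cell onto itself, preserves $\mu$ and $H_t$, and changes the sign of $\varphi$. It therefore changes the sign of $U_t$. So, on each cell, $U_t$ vanishes where $\lambda_{v_i'}=\lambda_{v_i''}$, and it equals $\pi$ times an affine function.

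The function $\pi$ does not vanish identically on any face that contains all common nodes. Hence these affine functions agree at shared nodes and vanish at fixed nodes. Conversely, every function $\pi\sum_{v\text{ free}}u_v\lambda_v$ lies in $H_t$. It thus suffices to minimize the distance to $\varphi$ over these functions.

The polynomial $\pi^2$ is homogeneous of degree $2r-2$ in the coordinates of the common nodes. By \eqref{eq:dirichlet}, there is $\Gamma>0$, depending only on $d$ and $r$, such that
\[
\int_e\pi^2\lambda_v\lambda_{\tilde v}\,\mathrm d\mu=\Gamma w_e(1+\delta_{v\tilde v}),\qquad\int_e\pi^2\lambda_v\,\mathrm d\mu=\Gamma w_e(d+2r)
\]
for cluster nodes $v,\tilde v$ of a cell $e$ of weight $w_e$. Consequently, $\|\pi\sum_vu_v\lambda_v-\varphi\|_{L^2(\mu)}^2$ differs by a constant from $\Gamma F(u)$, where
\[
F(u)=\frac{33}j\sum_{v\text{ in the cluster of }Y_\emptyset}(u_v\mp1)^2+\sum_{|\omega|<k}\ \sum_{\omega\text{-cells }e}w_eQ_1(u|_e).
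\]
Here the upper sign applies to the positive half, and $u_v=0$ at fixed nodes.

Since the forms $q_\omega$ are positive definite, every cluster node lies in some $\omega$-cell. So $F$ is strictly convex. It is invariant under permutations within any half of a cluster. It is also invariant under exchanging the halves of all clusters while replacing $u$ by $-u$. These symmetries preserve the set of free nodes. The minimizer is therefore constant on each half, with opposite values on the two halves of a cluster.

For such $u$, identify each variable with the value on its positive half. An $\omega$-cell constructed from $\pm\alpha$ then satisfies
\[
Q_1(u|_e)=R_\alpha(Y_\omega,Z_\omega,Y_{\omega1},Y_{\omega2}).
\]
By \eqref{eq:blocks} and \eqref{eq:decomp}, $F(u)=\mathcal E$, and the lemma follows.
\end{proof}

\subsection{The maximal function and the square function}
Fix $|\omega|<k$ and one of the four clusters associated with $\omega$. Give its halves the values $\pm1$, and give all other nodes the value $0$. Since $q_\omega\in\mathscr K$, the $\omega$-cells then contribute $\gtrsim m_\omega$ to $F$. A single cell contributes at most $(d+1)(d+2)$ times its weight, and it contributes nothing unless it meets the cluster. Therefore
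\begin{equation}\label{eq:weight}
\text{the $\omega$-cells meeting this cluster have total weight}\gtrsim m_\omega.
\end{equation}
Moreover, equivalence of norms in finite dimension and \eqref{eq:remez} show that, for every cell $e$ and all values $u_v$,
\begin{equation}\label{eq:half}
\Big|\pi\sum_vu_v\lambda_v\Big|\gtrsim\max_{v\in e}|u_v|\quad\text{on at least half of }e.
\end{equation}

Let $|\omega|=i<k$. By Lemma~\ref{lem:bridge}(i), $Y_\omega\geq\frac12\sqrt{i+1}$ at the beginning of phase $\omega$. By Lemma~\ref{lem:ident} and \eqref{eq:half}, we get $\mathscr M\gtrsim\sqrt{i+1}$ on half of every $\omega$-cell that meets the cluster of $Y_\omega$. Cells belonging to different words are different. Hence, by \eqref{eq:weight} and \eqref{eq:mass}, for every $\Lambda$ there is an index $i_0$, independent of $k$, such that
\[
\mu\{\mathscr M>\Lambda\}\gtrsim\sum_{i_0\leq i<k}\ \sum_{|\omega|=i}m_\omega\gtrsim\sum_{i_0\leq i<k}\frac1{i+1}.
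\]
The right-hand side tends to infinity with $k$. In view of \eqref{eq:source}, this proves $(\mathrm M)$.

Finally, let $|\omega|=k-1$. By Lemma~\ref{lem:bridge}(ii), the variable $Y_{\omega1}$ jumps by at least $\sqrt{k+1}$ in a single step. Apply \eqref{eq:half} to the corresponding difference $U_t-U_{t-1}$. It follows that $\mathscr S\gtrsim\sqrt k$ on half of every $\omega$-cell that meets the cluster of $Y_{\omega1}$. By \eqref{eq:weight} and \eqref{eq:mass},
\[
\|\mathscr S\|_{L^p(\mu)}^p\gtrsim k^{p/2}\sum_{|\omega|=k-1}m_\omega\gtrsim k^{p/2-1}.
\]
Since $\|\varphi\|_{L^p(\mu)}^p\leq33$, condition $(\mathrm S_p)$ holds for every $p>2$. Corollary~\ref{cor:red} now gives Theorem~\ref{thm:B}.\qed

\end{document}
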